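# Central extensions and homology of the Thompson–Stein groups of the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the homology of every group of piecewise linear circle homeomorphisms with prescribed slopes and break points with that of an explicit space of unparametrized loops. We deduce the integral homology of the golden ratio group $T_\tau$ and of Stein's group $T_{2,3}$, all Betti numbers of the Higman–Thompson groups $T_{n,r}$, and the integral cohomology ring of Thompson's group $T$.

## 1. Introduction and statements

Let $P$ be a nontrivial group of positive reals, $A\subset\mathbb R$ a nonzero $\mathbb Z[P]$-module, and $\ell\in A$ positive. The group $T(\ell;A,P)$ consists of the piecewise linear homeomorphisms of $\mathbb R/\ell\mathbb Z$ that preserve $A/\ell\mathbb Z$, have slopes in $P$ and break only at points of $A$. The family contains:

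- Thompson's group $T=T(1;\mathbb Z[\frac12],\langle2\rangle)$;
- the Higman–Thompson groups $T_{n,r}=T(r;\mathbb Z[\frac1n],\langle n\rangle)$ of [Br];
- Stein's groups [St], whose slopes are generated by several integers, such as $T_{2,3}=T(1;\mathbb Z[\frac16],\langle2,3\rangle)$;
- the group $T_\tau=T(1;\mathbb Z[\tau],\langle\tau\rangle)$, with $\tau=\frac{\sqrt5-1}2$, of [BNR].

Using work of Greenberg [Gr1, Gr2], Ghys and Sergiescu [GS] showed that $T$ has the homology of the Borel construction $LS^3/\!/S^1$ on the free loop space of $S^3$. They found that $H^2(T)$ is freely generated by the Euler class $\chi$ and the discrete Godbillon–Vey class $\alpha$, and they computed the rational cohomology ring. The integral cohomology of $T$ is recorded as not yet computed in [FLM, §6].

For the other groups just listed the abelianizations are known [Br, St, BNR], but we know of no computation of their higher homology, or even of their central extensions. By contrast, the homology of the analogous groups of Cantor set homeomorphisms has been determined in [SW, Li, Ta]. Our purpose is to fill this gap.

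Let $\mathrm{Aff}=A\rtimes P$. Let $IP\cdot A$ be the subgroup generated by the elements $(p-1)a$, and set $\pi=A/IP\cdot A$. Denote by $K$ the mapping cone of $BP\to B\mathrm{Aff}$, and put
$$X=K\vee(BP*BP),$$
where $*$ is the join. Then $\pi_1X=\pi$. Write $L_\ell X$ for the space of free loops in the class of $\ell$.

**Theorem 1.1.** *For all $A,P,\ell$ there is a map $BT(\ell;A,P)\to L_\ell X/\!/S^1$ inducing an isomorphism in integral homology.*

For $T$ this is the theorem of [GS], and the shape of $X$ goes back to Greenberg, who treated the full piecewise linear pseudogroup in [Gr1]. We give a complete proof in the generality we need. Our main results are the three computations that follow from it.

**Theorem 1.2.** *Suppose that $\pi=0$ and $K\simeq\Sigma Z_0$ with $Z_0$ connected. Let $V$ be the reduced chain complex of $Z_0\vee(BP\wedge BP)$. Then*
$$H_*(T(\ell;A,P))\cong H_*(\mathbb{CP}^\infty)\oplus\bigoplus_{n\ge1}H_*(\mathbb Z/n;V^{\otimes n}),$$
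*where $\mathbb Z/n$ permutes the factors cyclically. The hypothesis holds with $Z_0$ a point whenever $A$ has rank one and $\pi=0$. It holds with $Z_0=\mathbb{RP}^2$ for $T_\tau$.*

For example, $H_2(T_\tau)=\mathbb Z^2\oplus\mathbb Z/2$. The group $T_{2,3}$ is perfect, with $H_2=\mathbb Z^5$, $H_3=\mathbb Z^4$ and $H_4=\mathbb Z^{12}$.

Next let $P$ be generated by integers $n_1,\dots,n_k>1$ and have rank $s$. Let $A=\mathbb Z[1/(n_1\cdots n_k)]$, and let $\ell=r$ be an integer. Here $\pi=\mathbb Z/d$ with $d=\gcd(n_i-1)$.

Put $f(t)=(1+t)^s-1$. Form a graded alphabet whose letters are coloured by the complex characters $\xi$ of $\mathbb Z/d$. The letters of colour $\xi$ have generating polynomial $f^2$ if $\xi=1$, and $f+f^2$ otherwise. The colour $\xi_w$ of a word $w$ is the product of the colours of its letters. Write a nonempty cyclic word as $w=v^m$ with $m$ maximal, and call it *admissible* if
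$$\xi_w=1\qquad\text{and}\qquad \xi_v(r)=(-1)^{(m-1)\deg v}.$$

**Theorem 1.3.** *For $q\ge1$, the Betti number $b_q(T(r;A,P))$ is the number of admissible cyclic words of degree $q$, increased by one when $q$ is even. In particular*
$$b_2(T_{n,r})=2+\Big\lfloor\frac{n-2}2\Big\rfloor+\begin{cases}1&\text{if $n$ and $r$ are odd,}\\0&\text{otherwise.}\end{cases}$$

Thus for $n\ge4$ the central extensions of $T_{n,r}$ by $\mathbb Z$ form a group of rank greater than two. An Euler class and a Godbillon–Vey class no longer account for them.

**Theorem 1.4.** *Let $R$ be the subring of $\mathbb Q[\alpha,\chi]$ with $\mathbb Z$-basis the elements $\chi^j\sigma_k$, for $j,k\ge0$, where*
$$\sigma_k=\frac1{k!}\prod_{i=0}^{k-1}\big(\alpha-\lceil i/2\rceil^2\chi\big).$$
*Then $H^*(T;\mathbb Z)\cong R/\alpha\chi R$ as graded rings. Here $\chi$ is the Euler class and $\alpha$ is, up to sign, the discrete Godbillon–Vey class.*

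Our approach is to cut the circle at finitely many points, each equipped with a germ of coordinate. This presents the group as a cyclic bar construction on a monoid of segments. Section 2 finds the homotopy type of the category of piecewise linear embeddings of intervals. Section 3 relates that category to the monoid and proves Theorem 1.1. Section 4 carries out the three computations. The last section treats the groups of the interval and says what remains open.

## 2. A classifying space for piecewise linear maps

### 2.1. Intervals and embeddings

A *PL map* is an increasing continuous map between intervals with endpoints in $A$. It has finitely many breaks, all in $A$, and its affine pieces lie in $\mathrm{Aff}$. We use the following result of Bieri and Strebel [BS, Theorem A4.1].

**(BS)** *There is a PL homeomorphism $[a,b]\to[a',b']$ if and only if $b-a\equiv b'-a'$ modulo $IP\cdot A$.*

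The cosets of $IP\cdot A$ are dense in $\mathbb R$, since $IP\cdot A$ is a nonzero $\mathbb Z[P]$-module.

Let $\mathcal E$ be the category whose objects are the bounded open intervals with endpoints in $A$, and whose morphisms are the PL maps. We need three subcategories with the same objects.

- The morphisms of $\mathcal E^a$ are the restrictions of elements of $\mathrm{Aff}$.
- The morphisms of $\mathcal F$ are the restrictions of the maps equal to $px$ for $x\le0$ and to $qx$ for $x\ge0$, with $p,q\in P$.
- The category $\mathcal F^a=\mathcal E^a\cap\mathcal F$ consists of the restrictions of the linear maps $x\mapsto px$.

**Lemma 2.1.** *The map $B\mathcal F^a\to B\mathcal E^a$ is equivalent to $BP\to B\mathrm{Aff}$. Moreover $B\mathcal F\simeq BP*BP$, and $B\mathcal F^a\to B\mathcal F$ is null-homotopic.*

*Proof.* The comma category of the functor $\mathcal E^a\to\mathrm{Aff}$ is equivalent to the poset of intervals under inclusion. This poset is directed, so Quillen's Theorem A gives $B\mathcal E^a\simeq B\mathrm{Aff}$. In the same way $B\mathcal F^a\simeq BP$.

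Let $\mathcal F_-$, $\mathcal F_+$ and $\mathcal F_0$ be the full subcategories of $\mathcal F$ on the negative intervals, the positive intervals and those containing $0$. The same argument gives $B\mathcal F_\pm\simeq BP$ and $B\mathcal F_0\simeq B(P\times P)$.

Every chain of morphisms lies in one of the full subcategories $\mathcal F_-\cup\mathcal F_0$ and $\mathcal F_+\cup\mathcal F_0$. The functor $I\mapsto I\cap\mathbb R_\pm$ has a natural transformation to the identity, so it retracts $B(\mathcal F_\pm\cup\mathcal F_0)$ by deformation onto $B\mathcal F_\pm$. On $B\mathcal F_0$ it induces one of the two projections. Hence $B\mathcal F$ is the homotopy pushout of $BP\leftarrow BP\times BP\to BP$, which is the join.

Finally, $B\mathcal F_+\to B\mathcal F^a$ is an equivalence, and the inclusion of a factor in a join is null-homotopic. ∎

### 2.2. A local criterion

Fix an object $I$ of $\mathcal E$, and let $\mathcal U$ be the poset of objects contained in $I$.

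**Lemma 2.2.** *Let $Q$ be a contravariant functor from $\mathcal U$ to simplicial sets. If the stalk $\operatorname{colim}_{U\ni x}Q(U)$ is contractible for every $x\in I$, then $\operatorname{hocolim}Q$ is contractible.*

*Proof.* Let $W_\bullet$ be the usual model of the homotopy colimit. An $n$-simplex is a chain $U_0\supset\dots\supset U_n$ together with an $n$-simplex of $Q(U_0)$. Define $Y_n\subset W_n\times I$ by the condition that the point of $I$ lies in $U_n$. Then $Y_\bullet\to W_\bullet$ is an equivalence in each degree.

Each $Y_n$ is open in $W_n\times I$, and $Y_\bullet$ is closed under faces. In this situation the projection $\|Y_\bullet\|\to I$ is a Serre microfibration, and it is a weak equivalence if its fibres are contractible ([GRW, §2]; compare the appendix of [Se]). The fibre over $x$ is the homotopy colimit of $Q$ over the intervals containing $x$. These form a filtered system, so the fibre is equivalent to the stalk. ∎

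### 2.3. Computing the homotopy type of $B\mathcal E$

**Proposition 2.3.** *We have $B\mathcal E\simeq X$.*

*Proof.* By Lemma 2.1 it is enough to show that $B\mathcal E$ is the homotopy pushout of $B\mathcal E^a\leftarrow B\mathcal F^a\to B\mathcal F$.

For each of these three subcategories $\mathcal C$ we have $B\mathcal C\simeq\operatorname{hocolim}_{I\in\mathcal E}B(\mathcal C\downarrow I)$. So it suffices to show, for each $I$, that the homotopy pushout of the three spaces $B(\mathcal C\downarrow I)$ is contractible.

For $U\in\mathcal U$, let $S_{\mathcal C}(U)$ be the set of PL maps $U\to\mathbb R$ modulo postcomposition with isomorphisms of $\mathcal C$. Sending $g:J\to I$ to $(g(J),g^{-1})$ is an equivalence from $\mathcal C\downarrow I$ to the category of elements of $S_{\mathcal C}$. By Lemma 2.2 we only have to check that the double mapping cylinder of
$$S_{\mathcal E^a}\longleftarrow S_{\mathcal F^a}\longrightarrow S_{\mathcal F}$$
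has contractible stalks.

If $x\notin A$, every PL germ at $x$ is affine and takes a nonzero value. The left stalk is a point and the right map is bijective, so the cylinder is contractible.

If $x\in A$, a germ is given by its value $v\in A$ and its two slopes. The left stalk is $P$, recording the ratio of the slopes. On classes with $v\ne0$ the right map is bijective, so these classes can be retracted away. The classes in $S_{\mathcal F^a}$ with $v=0$ map bijectively to the left stalk, and they map to a single point on the right. What remains is the cone on the set $P$. ∎

## 3. The circle groups and free loop spaces

### 3.1. The monoid of segments

Let $\mathcal N$ be the groupoid whose objects are the positive elements of $A$. A morphism $a\to b$ is a PL homeomorphism $[0,a]\to[0,b]$ of slope $1$ near both ends. The automorphism group $D_a$ of $a$ consists of the PL homeomorphisms with compact support in $(0,a)$.

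Concatenation makes $N=B\mathcal N$ a topological semigroup. Let $N_+$ be the monoid obtained by adjoining a unit. By (BS), $\pi_0N=\pi$.

**Lemma 3.1.** *Multiplication by any point of $N$ is a homology equivalence $N\to N$.*

*Proof.* It is bijective on components. By symmetry it remains to show that $D_a\to D_{a+b}$ is a homology isomorphism.

Let $C\subset(0,a)$ and $C'\subset(0,a+b)$ be compact. Choose $x<y<z<a+b$ in $A$ with $x<a$, $C\subset(0,x]$ and $C'\subset(0,y]$. Choose $y'\in(x,\min(a,z))$ congruent to $y$ modulo $IP\cdot A$. By (BS) there is $h\in D_{a+b}$, supported in $[x,z]$, with $h(y)=y'$. It fixes $C$ pointwise and maps $C'$ into $(0,a)$.

Conjugation by such an $h$ therefore carries any given chain of $D_{a+b}$ into $D_a$, while fixing any given chain of $D_a$. This proves both surjectivity and injectivity. ∎

### 3.2. Charted points

A *charted point* is the germ at $0$ of a PL map from a neighbourhood of $0$. Its value at $0$ is its *base point*. For $I\in\mathcal E$, let $C_p(I)$ be the set of $(p+1)$-tuples of charted points of $I$ with strictly increasing base points. The realization $\|C_\bullet(I)\|$ is contractible, because any finite subcomplex is coned off by a charted point further to the right.

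Let $\mathcal Z_p$ be the groupoid of such tuples in $\mathbb R$. Its morphisms are the germs of PL maps, along the segment spanned by the base points, that carry charts to charts.

Every object of $\mathcal Z_p$ is isomorphic to one whose charts are translations: use the given coordinates near the base points and slope $1$ in between. On the full subgroupoid of these objects, recording the $p$ lengths is an equivalence onto $\mathcal N^p$ that commutes with faces. We thus identify $\mathcal Z_\bullet$ with the bar construction $\mathcal N^\bullet$.

**Lemma 3.2.** *We have $BN_+\simeq B\mathcal E$. The homotopy quotient $N/\!/N_+$ for right multiplication is contractible.*

*Proof.* Since each $\|C_\bullet(I)\|$ is contractible, $B\mathcal E\simeq\|B\mathcal K_\bullet\|$, where $\mathcal K_p$ is the category of pairs $(I,c)$ with $c\in C_p(I)$.

Taking germs defines a functor $\mathcal K_p\to\mathcal Z_p$, and its comma categories are cofiltered. Indeed, a small enough interval around the spanned segment maps to any two given objects. Also, two parallel morphisms agree near that segment, and hence on a smaller interval. So $B\mathcal K_p\simeq N^p$, and $B\mathcal E\simeq\|N^\bullet\|\simeq BN_+$.

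Now repeat the argument for the category of intervals $[0,a)$ and PL maps equal to the identity near $0$, with charted points in $(0,a)$. It identifies the classifying space of this category with $\|N\times N^\bullet\|\simeq N/\!/N_+$. This category is itself cofiltered, so its classifying space is contractible. ∎

After replacing $N$ by a weakly equivalent semigroup, we can choose a homomorphism from $N_+$ to a topological group $G$ inducing an equivalence of classifying spaces. Then $BG\simeq X$ by Proposition 2.3.

The edge of $BN_+$ of length $a$ is the loop given by the translation by $\pm a$ in $\mathrm{Aff}$. The sign is immaterial, since $a\mapsto-a$ induces a self-equivalence of $X$.

**Proposition 3.3.** *The map $N\to G\simeq\Omega X$ is a homology equivalence.*

*Proof.* We use the theorem of McDuff and Segal [MS]. It says that if a monoid $M$ acts on a space $Y$ by homology equivalences, then $Y$ maps by a homology equivalence to the homotopy fibre of $Y/\!/M\to BM$.

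By Lemma 3.1 this applies to $M=N_+$ and $Y=N$. It also applies to $Y=G$. Both $N/\!/N_+$ and $G/\!/N_+$ are contractible, so the map between the two homotopy fibres is an equivalence. ∎

### 3.3. End of the proof of Theorem 1.1

Write $T_\ell=T(\ell;A,P)$. Let $\Lambda$ be Connes' cyclic category, and $\Lambda^\circ$ its subcategory of injective maps. Let $C_p$ be the set of $(p+1)$-tuples of charted points of $\mathbb R/\ell\mathbb Z$ whose base points are distinct and in cyclic order. This is a contravariant functor on $\Lambda^\circ$.

Its category of elements is equivalent to the poset of nonempty finite sets of charted points with distinct base points. This is the face poset of a simplicial complex in which every finite subcomplex lies in a cone, so it is contractible. Hence
$$BT_\ell\simeq\operatorname{hocolim}_{\Lambda^\circ}\,(C_\bullet/\!/T_\ell).$$

Cut the circle at the base points, as in §3.2. By (BS), this identifies $C_p/\!/T_\ell$ with the union $(N^{p+1})_\ell$ of those components of $N^{p+1}$ whose total length is $\ell$ in $\pi$. The identification respects faces and rotations. We obtain maps
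$$BT_\ell\simeq\operatorname{hocolim}_{\Lambda^\circ}(N^{\bullet+1})_\ell\longrightarrow\operatorname{hocolim}_{\Lambda^\circ}(G^{\bullet+1})_\ell\longrightarrow\operatorname{hocolim}_{\Lambda}(G^{\bullet+1})_\ell .$$
The first arrow is a homology equivalence by Proposition 3.3.

The second is one too. The cyclic bicomplex computes derived colimits over $\Lambda$ [Lo, Theorem 6.2.8], and it involves only faces and rotations. Evaluate it on the $\Lambda^\circ$-module represented by $[n]$. Rotations act freely there, so its rows resolve the oriented chain complex of the $n$-simplex, which has the homology of a point. The bicomplex therefore computes derived colimits over $\Lambda^\circ$ as well.

Finally, $\operatorname{hocolim}_\Lambda G^{\bullet+1}\simeq LBG/\!/S^1$ for every topological group $G$ [Go, BF]. Taking the component of $\ell$ proves the theorem. ∎

**Remark 3.4.** Let $u\in H^2(T_\ell)$ be the pullback of a generator of $H^2(B\Lambda)=H^2(BS^1)$. Suppose a subgroup preserves a set of $m$ charted points with distinct base points. It then maps to $B\Lambda$ through $\operatorname{Aut}([m-1])=\mathbb Z/m\subset S^1$. Thus $u$ vanishes on $D_\ell$. On a cyclic group of order $m$ that permutes the $m$ points transitively, $u$ restricts to a generator of $H^2(\mathbb Z/m)$.

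## 4. Computing the homology

### 4.1. The simply connected case

*Proof of Theorem 1.2.* We have $X\simeq\Sigma Z$ with $Z=Z_0\vee(BP\wedge BP)$ connected. For connected $Z$, Carlsson and Cohen [CC] give a stable splitting
$$ES^1_+\wedge_{S^1}L\Sigma Z\ \simeq\ \bigvee_{n\ge1}E(\mathbb Z/n)_+\wedge_{\mathbb Z/n}Z^{\wedge n}.$$
The constant loop at the base point splits $BS^1$ off the Borel construction. Together with Theorem 1.1, this proves the formula.

It remains to identify $K$ in the two cases. It is simply connected when $\pi=0$. Its reduced homology is the abutment of the Hochschild–Serre spectral sequence
$$E^2_{pq}=H_p\big(P;\textstyle\bigwedge^qA\big),\qquad q\ge1.$$

Suppose that $A$ has rank one and $\pi=0$. Only $q=1$ occurs. The ring generated by $P$ is a subring of $\mathbb Q$, and the elements $p-1$ generate a nonzero principal ideal $(e)$ in it. Since $A=eA$, the element $e$ acts invertibly on $H_*(P;A)$. But each $p-1$ acts there as zero, because $P$ is abelian. So this homology vanishes and $K$ is contractible.

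For $T_\tau$, the element $1-\tau=\tau^2$ is a unit, so $\pi=0$ and $H_*(P;A)=0$. On $\bigwedge^2A=\mathbb Z$ the generator $\tau$ acts by its norm, which is $-1$. The only reduced homology of $K$ is therefore $H_2=\mathbb Z/2$, and $K\simeq\Sigma\mathbb{RP}^2$. ∎

In degree two the formula reads
$$H_2(T_\ell)=\mathbb Z\oplus H_2(Z)\oplus\big(H_1(Z)\otimes H_1(Z)\big)\big/\langle x\otimes y+y\otimes x\rangle .$$
This gives the value stated for $T_\tau$. When $K$ is contractible, $T_\ell$ is perfect and its universal central extension has kernel $\mathbb Z\oplus(P\otimes P)$.

For $T_{2,3}$, the complex $V$ is equivalent to a free graded group of ranks $4,4,1$ in degrees $2,3,4$. This gives the values in the introduction. For $T$ itself we find, for $m\ge1$,
$$H_{2m}(T)=\mathbb Z^2,\qquad H_{2m+1}(T)=\bigoplus_{n=2}^m\mathbb Z/n .$$

### 4.2. The Higman–Thompson and Stein groups

We keep the notation of Theorem 1.3 and use rational coefficients. Let $J\subset\mathbb Q[\pi]$ be the augmentation ideal, and put $M=\widetilde H_*(P;\mathbb Q)$. Consider the graded $\pi$-module
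$$W=(J\otimes M)\oplus(\mathbb Q[\pi]\otimes M\otimes M).$$
The letters of our alphabet form a homogeneous basis of eigenvectors of $W\otimes\mathbb C$.

**Lemma 4.1.** *The algebra $H=H_*(G;\mathbb Q)$ is the crossed product of the tensor algebra on $W$ with $\pi$.*

*Proof.* The universal cover $\widetilde K$ is obtained from $B(IP\cdot A\rtimes P)$ by coning off the $d$ lifts of $BP$. The projection of this classifying space to $BP$ is a rational homology equivalence, because $n_1-1$ is invertible on $A\otimes\mathbb Q$. It induces a $\pi$-equivariant rational homology equivalence from $\widetilde K$ to the join $BP*\pi$ of $BP$ with the finite set $\pi$.

The cover $\widetilde X$ is $\widetilde K$ with $d$ copies of $BP*BP$ attached. So $\widetilde X$ is rationally a suspension, and its reduced homology is $W$ shifted up by one.

By the Bott–Samelson theorem, $H_*(\Omega\widetilde X;\mathbb Q)$ is a free associative algebra. The homology suspension identifies its indecomposables equivariantly with $W$. Since $\pi$ is finite, we can lift them equivariantly. ∎

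**Lemma 4.2.** *All powers of $u$ are nonzero in $H^*(T_r;\mathbb Q)$.*

*Proof.* If $m\equiv1\pmod d$, then $\mathbb R/mr\mathbb Z$ is PL homeomorphic to $\mathbb R/r\mathbb Z$ by (BS). Translation by $r$ thus gives a cyclic subgroup of $T_r$ of order $m$. By Remark 3.4, $u^k$ restricts to a generator of $H^{2k}(\mathbb Z/m;\mathbb Z)$ for $k\ge1$.

As $m$ is unbounded, $u^k$ has infinite order in integral cohomology. The group $T_r$ is of type $FP_\infty$ [Br, St], so $u^k$ is nonzero rationally. ∎

*Proof of Theorem 1.3.* The cyclic space $(G^{\bullet+1})_r$ gives a spectral sequence converging to $H_{p+q}(T_r;\mathbb Q)$. Its term $E^2_{pq}$ is the part of the cyclic homology $HC_p(H)$ of internal degree $q$ lying over $r\in\pi$.

The row $q=0$ comes from $HC_*(\mathbb Q[\pi])$. It maps isomorphically to $H_*(B\Lambda;\mathbb Q)$.

Now let $q>0$. By Lemma 4.1, $H$ is a tensor algebra over the separable algebra $\mathbb Q[\pi]$. It therefore has a projective bimodule resolution of length one, and $HH_p(H)=0$ for $p\ge2$. Connes' periodicity operator vanishes in positive internal degree [Lo, Theorem 4.1.13], so $HC_p(H)$ injects into $HH_{p+1}(H)$ there. Hence $E^2_{pq}=0$ for $p\ge1$.

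The only possible differentials go from the row $q=0$ to the column $p=0$. They vanish by Lemma 4.2. So $b_q$ is the Betti number of $B\Lambda$ in degree $q$, plus the dimension of the part of $H/[H,H]$ in degree $q$ over $r$.

After tensoring with $\mathbb C$, that part is spanned by the elements $w\cdot r$, where $w$ is a word. There are two kinds of relations.

- Commutators with elements of $\pi$ kill $w\cdot r$ unless $\xi_w=1$.
- Commutators with a letter $x$ move $x$ from the end of $w$ to the beginning. When $\xi_w=1$, this introduces the Koszul sign and the factor $\xi_x(r)^{\pm1}$.

If $w=v^m$ with $m$ maximal, rotation by one period returns $w\cdot r$ to itself, multiplied by $(-1)^{(m-1)\deg v}\xi_v(r)^{\pm1}$. So a cyclic word contributes one dimension if it is admissible, and none otherwise.

For $T_{n,r}$ we have $d=n-1$. The letters are $x_\xi$ of degree $1$ for $\xi\ne1$, and $y_\xi$ of degree $2$ for all $\xi$. The admissible words of degree two are:

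- the word $y_1$;
- the $\lfloor(d-1)/2\rfloor$ words $x_\xi x_{\xi^{-1}}$ with $\xi^2\ne1$;
- the word $x_\xi^2$ with $\xi$ of order two, provided $d$ is even and $\xi(r)=-1$.

This gives the formula for $b_2$. ∎

### 4.3. The cohomology ring of $T$

*Proof of Theorem 1.4.* For $T$ we have $X\simeq S^3=SU(2)$. Let $Y=LSU(2)/SU(2)\cong\Omega SU(2)$. The projection $LSU(2)\to Y$ commutes with rotation of loops. So $LS^3/\!/S^1$ is the sphere bundle of a rank two complex vector bundle over $Y/\!/S^1$. We compute the cohomology of the base, and then the Euler class $c$ of this bundle.

We use the Bruhat decomposition [PS, Chapter 8]. The polynomial loops form a rotation-invariant subspace homotopy equivalent to $Y$. It has one invariant cell $\mathbb C^k$ for each $k\ge0$, on which $S^1$ acts linearly. The centre of this cell is a loop
$$z\mapsto\operatorname{diag}(z^j,z^{-j}),\qquad |j|=\lceil k/2\rceil .$$
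Let $Y_k$ be the union of the cells of complex dimension at most $k$. (For a general treatment of the equivariant cohomology of such spaces see [HHH].)

The ordinary cohomology of $Y$ is a divided power algebra on a class of degree two. Thus $H^*_{S^1}(Y)$ is free over $\mathbb Z[u]$. It has a basis $\sigma_k$, where $\sigma_k$ is the unique class of degree $2k$ that vanishes on $Y_{k-1}$ and lifts the $k$-th divided power.

Put $a=\sigma_1$, and let $a_k\in\mathbb Zu$ be its restriction to the centre of the $k$-th cell. On $H^*_{S^1}(Y_k,Y_{k-1})$ the class $a$ acts as $a_k$. So $(a-a_k)\sigma_k$ vanishes on $Y_k$ and is an integer multiple of $\sigma_{k+1}$. Forgetting the action determines the multiple:
$$(a-a_k)\,\sigma_k=(k+1)\,\sigma_{k+1}.\tag{1}$$

Next, $c$ is an integer combination of $u^2$, $ua$ and $\sigma_2$. The coefficient of $\sigma_2$ is zero, because based loops give a section of the bundle once the action is forgotten. Over the centre of the $k$-th cell the weights of $S^1$ are $\pm j$, so $c$ restricts there to $-\lceil k/2\rceil^2u^2$.

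The case $k=0$ shows that $c$ is a multiple of $ua$. The case $k=1$ shows that the multiple is $\pm1$. Choose the sign of $a$ so that $c=-ua$. Then $a_k=\lceil k/2\rceil^2u$ for all $k$.

By (1), $H^*_{S^1}(Y)$ is the ring $R$, with $a$ and $u$ in place of $\alpha$ and $\chi$. This ring is a domain. The Gysin sequence and Theorem 1.1 therefore give $H^*(T;\mathbb Z)\cong R/uaR$.

It remains to identify the generators. As in [FS], we restrict first to a subgroup with a fixed point and then to finite cyclic subgroups.

On $D_1$, both $u$ and the Euler class $\chi$ vanish. By Proposition 3.3, $a$ restricts to a generator of $H^2(D_1)=H^2(\Omega S^3)$. So $\chi$ is a multiple of $u$.

The group $T$ contains rotations of every finite order, and $\chi$ restricts to a generator on each of the cyclic groups they generate. The multiple is thus invertible modulo every integer, so $\chi=\pm u$. Changing the signs of both $a$ and $u$ if necessary, we may take $\chi=u$.

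Finally, $\pm a$ are the only primitive classes in $H^2(T)$ whose product with $\chi$ vanishes rationally. The discrete Godbillon–Vey class has this property by [GS]. ∎

## 5. Loose ends

### 5.1. The groups of the interval

Let $F_\ell$ be the group of all PL homeomorphisms of $[0,\ell]$. For slopes generated by integers, its homology was studied by Stein [St].

**Proposition 5.1.** *For all $A,P,\ell$, the group $F_\ell$ has the integral homology of $BP\times BP\times\Omega_0X$.*

*Proof.* The proof of Lemma 3.2 works equally well with points of $A$ in place of charted points. It gives a semi-simplicial groupoid $\mathcal Z'_\bullet$ with realization $X$. Forgetting the charts gives a map $\mathcal Z_\bullet\to\mathcal Z'_\bullet$ that is an equivalence on realizations.

Extend the elements of $F_\ell$ affinely past both endpoints. This maps $F_\ell$ to $\mathcal Z'_1$, and hence maps $BF_\ell$ to the space of paths in $X$. Each endpoint of the path factors through the corresponding slope map to $BP$, followed by the null-homotopic map $BP\to B\mathrm{Aff}\to X$.

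The two slopes give a surjection $F_\ell\to P\times P$ with kernel $D_\ell$, by (BS). We obtain a map of fibrations over $BP\times BP$, from $BF_\ell$ to a trivial fibration whose fibre is a component of $\Omega X$. On fibres it is the homology equivalence of Proposition 3.3. ∎

For the golden ratio group $F_\tau$ we have $X\simeq\Sigma(\mathbb{RP}^2\vee S^2)$. Its Poincaré series is therefore $(1+t)/(1-t)$ over $\mathbb Q$, and $(1+t)/(1-2t)$ over $\mathbb F_2$.

### 5.2. What remains open

Theorem 1.1 holds integrally for all $A$, $P$ and $\ell$, but the closed formulas do not cover every case. When $\pi\ne0$ we have evaluated only the Betti numbers, and only for slopes generated by integers. In particular we have no closed formula for the torsion in $H_*(T_{n,r})$ for $n\ge3$. We have determined the ring structure only for $T$.
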